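\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\sech}{sech}

\title[Dispersion for the fifth-order KdV equation]{Large data dispersion for the defocusing fifth-order KdV equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every solution in $H^2(\R)$ of the Hamiltonian fifth-order KdV equation
\[
\partial_tu-\alpha\partial_x^5u+\beta\partial_x^3u=c_1\partial_xu\partial_x^2u+c_1\partial_x(u\partial_x^2u)+c_3\partial_x(u^3)
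\]
tends to zero uniformly as $t\to\pm\infty$, obeys a global space-time bound and has an asymptotic distribution of velocities, provided that $\alpha\beta\ge0$ and $\alpha c_3>\mu_*c_1^2$, where $\mu_*$ is an absolute constant. The data need not be small or localized, and integrability is not used. The proof rests on a monotonicity formula along rays, which holds although $\int u^3\partial_x^4u\,dx$ has no sign.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of real-valued solutions to the initial value problem (IVP)
\begin{equation}\label{5KdV}
\left\{\begin{array}{l}
\partial_tu-\alpha\partial_x^5u+\beta\partial_x^3u=c_1\partial_xu\partial_x^2u+c_2\partial_x(u\partial_x^2u)+c_3\partial_x(u^3),\\
u(\cdot,0)=\varphi,
\end{array}\right.
\end{equation}
on the line, with real coefficients and $\alpha\neq0$. Equations of this form appear one order beyond KdV in long-wave expansions of the water wave problem \cite{CGK,Ol}. The case $c_1=c_2=0$ is the modified Kawahara equation. We always assume that $c_1=c_2$. The flow is then Hamiltonian, and it conserves
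\begin{equation}\label{MH}
M(u)=\int u^2dx,\qquad
H(u)=\frac12\int\Big(\alpha(\partial_x^2u)^2+(\beta-c_1u)(\partial_xu)^2+\frac{c_3}2u^4\Big)dx .
\end{equation}
When $\beta=0$ and $\alpha c_3=c_1^2/10$, one recovers the second equation of the KdV hierarchy \cite{La}.

The quadratic terms make \eqref{5KdV} quasilinear, in the sense that the flow map is not smooth on Sobolev spaces \cite{Kw,Pi}. After work of Ponce \cite{Po} and Kwon \cite{Kw}, global well-posedness in the energy space $H^2(\R)$ was obtained by Kenig and Pilod \cite{KP} and by Guo, Kwak and Kwon \cite{GKK}. Bringmann, Killip and Vi\c{s}an \cite{BKV} reached $H^{-1}(\R)$ in the integrable case. See \cite{Ca} for recent results in Fourier--Lebesgue spaces.

These theorems do not say what the global solutions do. Away from integrability, the available results on fifth-order equations concern solutions close to a solitary wave, as in \cite{Le}, or small and localized solutions \cite{Lee,Ok,Wa}. For defocusing cubic flows in one dimension, Ifrim and Tataru \cite{IT1,IT4} removed the localization assumption for small data. Smallness is hard to recover here. When $\beta=0$ the critical space is $\dot H^{-3/2}(\R)$, so the conservation laws do not make the low frequencies of an $H^2$ solution perturbative.

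Our main result shows that, in an open range of the nonlinear coefficients, all solutions of finite energy disperse.

\begin{theorem}\label{maintheo}
There is an absolute constant $\mu_*>0$ with the following property. Assume that
\begin{equation}\label{defoc}
c_1=c_2,\qquad \alpha\beta\ge0,\qquad \alpha c_3>\mu_*c_1^2 .
\end{equation}
Then, for every $\varphi\in H^2(\R)$, the global solution $u$ to \eqref{5KdV} satisfies
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|u(t)\|_{L^\infty}=0
\end{equation}
and
\begin{equation}\label{spacetime}
\int_{\R}\|u(t)\|_{L^\infty}^{51}\,dt\le C,
\end{equation}
where $C$ depends only on the coefficients and on an upper bound for $\|\varphi\|_{H^2}$.
\end{theorem}

\begin{remark}
Theorem \ref{maintheo} covers the defocusing modified Kawahara equation $c_1=c_2=0$, $\alpha\beta\ge 0$, $\alpha c_3>0$, with no further condition. To our knowledge, it is the first result giving uniform decay of all finite energy solutions of a non-integrable fifth-order KdV equation on the line.
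\end{remark}

\begin{remark}
A lower bound on $\alpha c_3/c_1^2$ is necessary. If $\alpha=1$, $\beta=0$ and $c_3=c_1^2/10>0$, then $20c_1^{-1}\sech^2(x+16t)$ is a solution, so that $\mu_*\ge1/10$. Decay also fails if $\alpha c_3<0$, or if a term $c_0u\partial_xu$ with $c_0\neq0$ is added. In both cases there are slowly varying data with $\alpha H<0$, whereas \eqref{decay} forces $\alpha H\ge0$. The value of $\mu_*$ given by our proof is large, and we do not determine the optimal one. We do not expect the exponent $51$ to be optimal either.
\end{remark}

Estimate \eqref{decay} is the soliton resolution property, in the uniform norm, for an equation without solitons. Together with the conservation of $M$ it gives the following Liouville theorem.

\begin{corollary}
Under \eqref{defoc}, the only solution in $H^2(\R)$ whose forward orbit is precompact in $L^2(\R)$ modulo translations is $u=0$. In particular, \eqref{5KdV} has no solitary waves and no breathers.
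\end{corollary}

Our second result describes how the solution spreads. Write $u(x,t)=(\alpha/c_3)^{1/2}\lambda^2\tilde u(\lambda x,\alpha\lambda^5t)$ with $\lambda$ large enough. Under \eqref{defoc}, this reduces \eqref{5KdV} to
\begin{equation}\label{eq}
\partial_tu=\partial_xW,\qquad W=\partial_x^4u-\beta\partial_x^2u+c\Big(u\partial_x^2u+\frac12(\partial_xu)^2\Big)+u^3,
\end{equation}
with $0\le\beta\le1$ and $c^2=c_1^2/(\alpha c_3)<1/\mu_*$. The Hamiltonian of \eqref{eq} has the density
\begin{equation}\label{e}
e=\frac12(\partial_x^2u)^2+\frac\beta2(\partial_xu)^2+\frac c4u^2\partial_x^2u+\frac14u^4 .
\end{equation}
A linear wave of frequency $\sqrt a$ moves to the left with speed $v$ and carries the energy $\theta$ per unit mass, where
\begin{equation}\label{vtheta}
v=5a^2+3\beta a,\qquad \theta=\frac12(a^2+\beta a).
\end{equation}
These relations define $a=a(v)\geq 0$ and $\theta=\theta(v)$ for $v\ge0$, and $\frac1{10}\le\theta'\le\frac16$.

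\begin{theorem}\label{velocity}
Let $u$ be a solution to \eqref{eq} in $H^2(\R)$, with $0\le\beta\le1$ and $c^2<1/\mu_*$. There is a positive measure $\mu_+$ on $[0,\infty)$, of total mass $M(u)$, such that
\begin{equation}\label{velocity1}
\lim_{t\to+\infty}\int_{x>-Vt}u^2dx=\mu_+([0,V]),\qquad
\lim_{t\to+\infty}\int_{x>-Vt}e\,dx=\int_{[0,V]}\theta\,d\mu_+
\end{equation}
for every $V\in\R$ which is not an atom of $\mu_+$. Moreover, for every $V>0$,
\begin{equation}\label{velocity2}
\int_1^\infty\int_{-Vt}^0\big|\partial_x^4u-a(-x/t)^2u\big|^2\,dx\,\frac{dt}t<\infty .
\end{equation}
\end{theorem}

\begin{remark}
Both limits in \eqref{velocity1} are zero for $V<0$. Since $\theta(0)=0$, the energy in any region $x>-o(t)$ tends to zero. By \eqref{velocity2}, the frequency observed on each ray is, on average, the one predicted by stationary phase. Negative times are covered by the symmetry $(x,t)\mapsto(-x,-t)$. We do not prove modified scattering, and we obtain only $\int\theta\,d\mu_+\le H(u)$: the escape of some energy at unbounded speed is not excluded.
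\end{remark}

Let us describe the proof and its relation to earlier work. For the defocusing generalized KdV equation, Tao \cite{Ta} discovered that the center of energy moves faster than the center of mass. This underlies the nonexistence result of Kwon and Shao \cite{KS} and the large data scattering theorems for high powers of Dodson \cite{Do}, Farah, Linares, Pastor and Visciglia \cite{FLPV}, Kim and Kwon \cite{KK}, and Campos, Linares and Santos \cite{CLS}. These works deal with dispersions $\partial_xD_x^{s}$ with $s\le2$, for which $\int f(u)D_x^{s}u\,dx\ge0$ whenever $f$ is increasing. This positivity is lost when $s=4$ \cite{LM}. For instance, $\int u^3\partial_x^4u\,dx<0$ for a long smooth truncation of $\sin x+\frac1{12}\sin3x$. There is a second obstacle. The cubic nonlinearity is of long range, so there is no small data scattering theory from which to start a concentration-compactness argument.

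To get around the first obstacle, we construct explicit functions $A$ and $B$ of $(u,\partial_x^2u)$ which form a monotone vector field in the plane. The derivative of $A\partial_xu+B\partial_x^3u$ compensates pointwise for the negative part of the flux of $e-\theta u^2$ across a ray of speed $v$. The search for such a total derivative is in the spirit of J\"ungel and Matthes \cite{JM}. Ours is not a polynomial, since it has to adapt to the local size of the solution. As a result, the integral of $e-\theta u^2$ to the left of any ray is almost increasing. Localized quantities of this kind go back to Martel and Merle \cite{MM}, who used them in the soliton region. Here the rays lie inside the radiation.

To get around the second obstacle, we use a counting argument. Let $G(x,t)\in[0,M]\times[0,H]$ record the mass and the energy to the left of $x$ at time $t$. We show that if $u$ is concentrated at a point, then the value of $G$ there is at a definite distance from every value that $G$ takes at sufficiently later times. Since the range of $G$ is bounded, the solution can concentrate only a bounded number of times. This step is related to Serre's compensated integrability \cite{Se}, but it tolerates the errors caused by dispersion.

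Section 2 fixes the notation and collects the conservation laws and some weighted estimates. The pointwise inequality is proved in Section 3 and the monotonicity formula in Section 4. Theorems \ref{maintheo} and \ref{velocity} are proved in Sections 5 and 6.

\section{Notation, conservation laws and weighted estimates}

\subsection{Notation}
From now on we work with \eqref{eq}, where $0\le\beta\le1$ and $|c|\le1$. We write $u_n=\partial_x^nu$. Integrals without a domain are taken over $x\in\R$. The notation $X\lesssim Y$ stands for $X\le CY$. Constants are absolute until Subsection \ref{proofmono}.

Given $a\ge0$, we define $v$ and $\theta$ by \eqref{vtheta}, and we set
\begin{equation}\label{rho}
b=\frac v4-\frac\theta2=a^2+\frac{\beta a}2,\qquad \rho=u_4-a^2u,\qquad \eta=u_2+au,\qquad z=-\beta\eta .
\end{equation}
Note that $\theta\sim b\sim v$ and that $\rho=\partial_x^2\eta-a\eta$.

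\subsection{Conservation laws}
We use the following result of Kenig and Pilod. It consists of the main theorem of \cite{KP}, its corollary, and the remarks in the introduction of that paper which include the term $\beta\partial_x^3u$.

\begin{theorem}\label{gwp}
For every $s\ge2$, the IVP for \eqref{eq} is globally well-posed in $H^s(\R)$. In particular, data in $H^\infty(\R)$ give solutions in $C(\R;H^\infty(\R))$, the flow map is continuous from $H^2(\R)$ to $C([-T,T];H^2(\R))$ for all $T>0$, and $M$ and $H$ are conserved.
\end{theorem}

Solutions in $C(\R;H^\infty(\R))$ will be called smooth. Since $e\ge\frac14u_2^2+\frac18u^4$, the quantity $\sup_t\|u(t)\|_{H^2}$ is bounded in terms of $\|\varphi\|_{H^2}$.

Let $m=u^2$ and $\Pi=u_2+\frac c4u^2$. Smooth solutions satisfy $\partial_tm=\partial_xj$ and $\partial_te=\partial_xk$, where
\begin{equation}\label{jk}
\begin{split}
j&=2uu_4-2u_1u_3+u_2^2-\beta(2uu_2-u_1^2)+2cu^2u_2+\tfrac32u^4,\\
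k&=\tfrac12W^2+\Pi\,\partial_x^2W+(\beta u_1-\partial_x\Pi)\,\partial_xW .
\end{split}
\end{equation}
For the second law, note that $\partial_te=\Pi\partial_x^3W+\beta u_1\partial_x^2W+(W-\partial_x^2\Pi+\beta u_2)\partial_xW$.

The letter $h$ denotes any linear combination, with bounded constant coefficients, of $uu_2$, $u_1^2$, $u^3$ and $\beta u^2$. We write $f\equiv g$ when $f-g=\partial_x^2h$. Expanding the second derivatives of these four monomials gives
\begin{equation}\label{equiv}
uu_4\equiv u_2^2\equiv-u_1u_3,\qquad \beta uu_2\equiv-\beta u_1^2,\qquad u^2u_2\equiv-2uu_1^2 .
\end{equation}
Hence
\begin{equation}\label{j0}
j\equiv j_0:=5u_2^2+3\beta u_1^2+2cu^2u_2+\tfrac32u^4\ge0,
\end{equation}
and
\begin{equation}\label{relative}
\begin{split}
j-vm&\equiv u\big(5\rho+3z+2cuu_2+\tfrac32u^3\big),\\
e-\theta m&\equiv u\big(\tfrac12\rho+\tfrac12z+\tfrac c4uu_2+\tfrac14u^3\big).
\end{split}
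\end{equation}

\subsection{Weighted estimates}
For $R\ge1$, let
\[
\phi_R(y)=\frac12\Big(1-\tanh\frac yR\Big),\qquad \omega_R(y)=-\phi_R'(y)=\frac1{2R}\sech^2\frac yR .
\]
We denote by $\omega$ any translate of $\omega_R$. Thus $\int\omega=1$ and $|\omega^{(n)}|\lesssim R^{-n}\omega$ for $n\le3$. We write $\|f\|=(\int\omega f^2)^{1/2}$, and for $u\in H^\infty(\R)$ we define
\begin{equation}\label{MN}
\begin{gathered}
\cM=\|u\|^2,\qquad
\cN=\int\omega\big(\rho^2+z^2+u^6+vu^4+u^2u_2^2+u_1^4\big),\\
\sigma=R^{-2}+R^{-1}\big(v^{1/2}+v^{3/4}\big).
\end{gathered}
\end{equation}
If $u\neq0$, the errors produced by the weight will be measured by
\[
\Theta=R^{-1}+a^{1/2}+(\cN/\cM)^{1/8},\qquad
\cE=(R^{-1}\Theta^3+\sigma)\cM^{1/2}+R^{-1}\beta\|u_1\| .
\]

\begin{lemma}\label{weighted}
For $1\le n\le4$ and every $\epsilon>0$,
\begin{gather}
\|u_n\|\lesssim\Theta^n\|u\|,\quad \|u^2\|\le\Theta^2\|u\|,\quad \|uu_1\|\le\Theta^3\|u\|,\quad \|u_1^2\|\le\Theta^4\|u\|,\label{w1}\\
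\int\omega|h|\lesssim(\Theta^2+\beta)\cM,\qquad vR^{-2}\int\omega|h|\lesssim\cE^2,\label{w2}\\
\cE\le\epsilon\,\cN^{1/2}+C_\epsilon\,\sigma\cM^{1/2}.\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\cN^{1/2}\le\Theta^4\|u\|$. The last three bounds in \eqref{w1} follow, because $\|u^2\|^2\le\|u\|\|u^3\|$ and $\|uu_1\|^2\le\|u^2\|\|u_1^2\|$. An integration by parts gives
\begin{equation}\label{w4}
\|u_n\|^2\lesssim\|u_{n-1}\|\|u_{n+1}\|+R^{-2}\|u_{n-1}\|^2 .
\end{equation}
Put $r_n=\Theta^{-n}\|u_n\|/\|u\|$ and $r=\max_{0\le n\le4}r_n\geq r_0=1$. Then \eqref{w4} yields successively $r_1\lesssim r^{1/2}$, $r_2\lesssim r^{3/4}$ and $r_3\lesssim r^{7/8}$. Also $r_4\le2$, since $u_4=\rho+a^2u$. Therefore $r\lesssim1$, and \eqref{w1} is proved.

The first bound in \eqref{w2} follows from \eqref{w1}. For the second, use $v\Theta^2\le v^{3/2}+\Theta^6$.

Finally,
\[
R^{-1}\Theta^3\cM^{1/2}\lesssim\sigma\cM^{1/2}+R^{-1}\cN^{3/8}\cM^{1/8}.
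\]
Since $\beta u_2=-z-\beta au$, estimate \eqref{w4} also gives
\[
R^{-1}\beta\|u_1\|\lesssim\sigma\cM^{1/2}+R^{-1}\cN^{1/4}\cM^{1/4}.
\]
Now \eqref{w3} follows from Young's inequality and $R^{-4}\le R^{-2}\le\sigma$.
\end{proof}

\section{The pointwise inequality}

As we shall see in Section 4, the main part of the flux of $e-\theta m$ across a ray is
\begin{equation}\label{Q}
\cQ=\frac12(\rho+z+u^3)(5\rho+3z+u^3)+bu^4 .
\end{equation}
This expression takes negative values. Set $\nu=1/\sqrt{12}$, and define $w$ by
\begin{equation}\label{w}
u_2=aw+\nu|w|w .
\end{equation}
The correction to $\cQ$ is built from
\begin{equation}\label{AB}
\begin{gathered}
B=\frac56(w^3-u^3),\qquad A=\frac56(aA_1+\nu A_2),\\
A_1=(u+w)^3+w^3,\qquad A_2=|u|u^3+|w|\Big(3u^2w+3uw^2+\frac74w^3\Big).
\end{gathered}
\end{equation}

\begin{proposition}\label{pointwise}
There is $\delta_0\in(0,\frac12)$ such that, for every $a>0$ and every smooth real function $u$, the inequalities
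\begin{equation}\label{p1}
Au_2+Bu_4\le\partial_x(Au_1+Bu_3)
\end{equation}
and
\begin{multline}\label{p2}
\cQ+Au_2+Bu_4-\frac7{13}\rho z+\Big(\frac12-\delta_0\Big)\beta u^3u_2\\
\gtrsim\rho^2+z^2+u^6+w^6+vu^4+u^2u_2^2
\end{multline}
hold at every point.
\end{proposition}

The proof relies on two elementary lemmas. The first says that $(A,B)$ is a monotone function of $(u,u_2)$.

\begin{lemma}\label{monotone}
Let $u$ and $w$ be real $C^1$ functions of one variable. Then
\[
A_1'u'+(w^3-u^3)'w'\ge0\qquad\text{and}\qquad A_2'u'+(w^3-u^3)'(|w|w)'\ge0 .
\]
\end{lemma}

\begin{proof}
The first expression equals $3\big((u+w)u'+ww'\big)^2$. The second equals
\[
\big(4|u|^3+6u|w|w+3|w|^3\big)(u')^2+|w|w(9u+7w)u'w'+6|w|^3(w')^2 .
\]
This quadratic form in $(u',w')$ is nonnegative when $w=0$. Its coefficients are even and homogeneous in $(u,w)$, so it remains to check its discriminant when $w=1$. With $s=|u|$,
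\[
\begin{split}
24(4|u|^3+6u+3)-(9u+7)^2&\ge96s^3-81s^2-18s+23\\
&=\tfrac19(3s-2)^2(96s+47)+2s+\tfrac{19}9>0 .\qedhere
\end{split}
\]
\end{proof}

\begin{lemma}\label{algebra}
Let $u,w\in\R$ and $a\ge0$. Put $\chi=1$ if $w(u+w)<0$, and $\chi=0$ otherwise. Then
\[
D:=\frac12u^6-\frac1{10}(3u^3+B)^2+a^2(u^4+uB)+A(aw+\nu|w|w)-\frac5{18}\chi w^6
\]
satisfies $D\gtrsim u^6+w^6+a^2(u^4+w^4)$.
\end{lemma}

\begin{proof}
Since $3u^3+B=\frac16(13u^3+5w^3)$, we have $D=D_0+\frac56\nu aD_1+a^2D_2$, where
\begin{align*}
360D_0&=11u^6+25|u|u^3|w|w-130u^3w^3+75u^2w^4+75uw^5+\Big(\frac{75}4-100\chi\Big)w^6,\\
D_1&=A_1|w|w+A_2w,\\
D_2&=u^4+uB+\frac56A_1w=\frac1{16}u^4+\frac5{48}(u+2w)^4 .
\end{align*}
These functions are even and homogeneous in $(u,w)$, of degrees $6$, $5$ and $4$. Clearly $D_2\gtrsim u^4+w^4$, and $D_0\gtrsim w^6$ when $|u|$ is small compared with $|w|$. Moreover $D_1\ge0$ when $uw\ge0$.

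\smallskip\noindent\textit{Case $u=1$, $w=s\ge0$.} Here $\chi=0$. We have $25s^2+75s^4\ge80s^3$. Also $75s^5-50s^3\ge-6$, the minimum being attained at $s^2=2/5$. Thus $360D_0\ge5$.

\smallskip\noindent\textit{Case $u=1$, $w=-s<0$.} Here
\[
360D_0=11-25s^2+130s^3+\frac{75}4s^4(2-s)^2-100\chi s^6,
\]
and $\chi=1$ exactly when $s<1$. If $s\ge1$, the right-hand side is at least $11$. If $s<1$, it is at least $11-25s^2+(130-82s^3)s^3$. This is at least $11$ for $\frac35\le s<1$, while for $s\le\frac35$ it is at least
\[
11-25s^2+112s^3\ge11-\frac{4\cdot25^3}{27\cdot112^2}>\frac{54}5 .
\]
Therefore $D_0\ge\frac3{100}$. Next,
\[
\begin{split}
D_1&=-s-s^2+s^3\Big(6-6s+\frac{15}4s^2\Big)\ge-s-s^2+\frac{18}5s^3\\
&=\frac{18}5\Big(s-\frac5{12}\Big)^2\Big(s+\frac59\Big)+\frac s{24}-\frac{25}{72}\ge-\frac{25}{72}.
\end{split}
\]
Finally,
\[
\Big(\frac56\nu\cdot\frac{25}{72}\Big)^2<\frac7{1000}<4\cdot\frac3{100}\cdot\frac1{16}\le4D_0D_2 .
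\]

\smallskip
By homogeneity, we conclude that $D_0\gtrsim u^6+w^6$ for all $(u,w)$, and that $\frac56\nu aD_1\ge-\sqrt{14/15}\,(D_0+a^2D_2)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
Since $a>0$, the function $w$ defined by \eqref{w} is $C^1$. We have
\[
\partial_x(Au_1+Bu_3)-Au_2-Bu_4=\partial_xA\,\partial_xu+\partial_xB\,\partial_x(aw+\nu|w|w),
\]
so \eqref{p1} follows from Lemma \ref{monotone}.

Consider first the left-hand side of \eqref{p2} with $\delta_0=0$. Substituting $u_4=\rho+a^2u$ and $\beta u_2=-z-\beta au$, we find that it equals
\begin{multline*}
\frac52\rho^2+\frac{45}{13}\rho z+\frac32z^2+(3u^3+B)\rho+\frac32u^3z+\frac12u^6+a^2(u^4+uB)+Au_2\\
=\frac52\Big(\rho+\frac9{13}z+\frac{3u^3+B}5\Big)^2+\Big[\frac{51}{169}z^2-\frac{15}{26}zw^3+\frac5{18}\chi w^6\Big]+D .
\end{multline*}
If $\chi=0$, then $zw=-\beta\big(aw(u+w)+\nu|w|^3\big)\le0$. If $\chi=1$, we use that $(\frac{15}{26})^2\le4\cdot\frac3{10}\cdot\frac5{18}$. In both cases the square bracket is at least $(\frac{51}{169}-\frac3{10})z^2=\frac3{1690}z^2$. By Lemma \ref{algebra}, the whole expression is
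\[
\gtrsim\rho^2+z^2+u^6+w^6+a^2(u^4+w^4).
\]
This quantity also controls $u^2u_2^2\lesssim a^2u^2w^2+u^2w^4$. It remains to add $-\delta_0\beta u^3u_2=\delta_0(u^3z+\beta au^4)$. For $\delta_0$ small the term $\delta_0u^3z$ is absorbed, and we obtain \eqref{p2}.
\end{proof}

\section{The monotonicity formula}

Let $u$ be a smooth solution to \eqref{eq}. Given $v\ge0$, $x_0\in\R$ and a Lipschitz function $R(t)\ge1$, we put $y=x-x_0+vt$ and
\begin{equation}\label{P}
P(t)=\int\phi_{R(t)}(y)\,(e-\theta m)\,dx .
\end{equation}
The quantities in \eqref{MN} are computed with $\omega=\omega_{R(t)}(y)$.

\begin{proposition}\label{mono}
There are absolute constants $c_*\in(0,1]$ and $\delta>0$ such that the following holds. Assume that $|c|\le c_*$ and $\sup_t\|u(t)\|_{H^2}\le E$. Then, with $C=C(E)$,
\begin{equation}\label{mono1}
\dot P\ge\delta\cN-C\big(\sigma^2\cM+\dot R^2R^{-1}+|\dot R|R^{-3}\big)
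\end{equation}
for almost every $t$, and
\begin{equation}\label{mono2}
\Big|\int\omega(e-\theta m)\Big|\le C\big(\cM^{1/2}\cN^{1/2}+R^{-3}\big).
\end{equation}
If $R$ is constant, then also
\begin{equation}\label{mono3}
|\dot\cM|\le CR^{-1}\cM^{1/2}\big(\cN^{1/2}+\sigma\cM^{1/2}\big).
\end{equation}
\end{proposition}

Theorems \ref{maintheo} and \ref{velocity} will be proved with $\mu_*=c_*^{-2}$.

\subsection{Coercivity of the flux}
The flux of $e-\theta m$ across the ray is
\[
\cF=k-ve-\theta(j-vm).
\]
In this subsection $u\in H^\infty(\R)\setminus\{0\}$ is a fixed function.

\begin{lemma}\label{flux}
With $\cQ$ as in \eqref{Q},
\[
\Big|\int\omega(\cF-\cQ)\Big|\lesssim|c|\,\cN+\cE\cN^{1/2}+\cE^2 .
\]
\end{lemma}

\begin{proof}
We integrate by parts in \eqref{jk} to get $\int\omega k=\int\omega WZ+\int W\Gamma$, where
\[
Z=\tfrac12W+2\partial_x^2\Pi-\beta u_2,\qquad \Gamma=\omega'(3\partial_x\Pi-\beta u_1)+\omega''\Pi .
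\]
We have $W=2\theta u+W_0$ and $Z=\frac v2u+Z_0$, with
\[
W_0=\rho+z+u^3+c\big(uu_2+\tfrac12u_1^2\big),\qquad
Z_0=\tfrac52\rho+\tfrac32z+\tfrac12u^3+c\big(\tfrac32uu_2+\tfrac54u_1^2\big).
\]
By \eqref{w1} and $R^{-1}\le\Theta$, we have $|\int W_0\Gamma|\lesssim\cN^{1/2}\cE$. Since $uu_3=\partial_x(uu_2-\frac12u_1^2)$, the integral $\int u\Gamma$ has the form $\int\omega''h$. Thus $\theta|\int u\Gamma|\lesssim\cE^2$ by \eqref{w2}.

Next, we write $\cF=k-v\theta m-v(e-\theta m)-\theta(j-vm)$ and
\[
WZ-v\theta m=W_0Z_0+\tfrac v2uW_0+2\theta uZ_0 .
\]
From \eqref{equiv} and \eqref{relative},
\[
\tfrac12uW_0-(e-\theta m)\equiv\tfrac14(u^4-cuu_1^2),\qquad
2uZ_0-(j-vm)\equiv-\tfrac12(u^4-cuu_1^2).
\]
Using \eqref{w2} once more, we obtain
\begin{equation}\label{flux1}
\int\omega\cF=\int\omega\big(W_0Z_0+bu^4\big)-cb\int\omega uu_1^2+O\big(\cE\cN^{1/2}+\cE^2\big).
\end{equation}
The first integral on the right differs from $\int\omega\cQ$ by $O(|c|\cN)$.

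It remains to bound the cubic term. Since $\rho=\partial_x^2\eta-a\eta$,
\begin{equation}\label{flux2}
-\int\omega\eta\rho=\|\partial_x\eta\|^2+a\|\eta\|^2-\frac12\int\omega''\eta^2 .
\end{equation}
By \eqref{w1} we have $\|\eta\|\lesssim\Theta^2\|u\|$, and so $aR^{-2}\|\eta\|^2\lesssim\cE^2$. Multiplying \eqref{flux2} by $a$, we deduce that $a\|\eta\|\lesssim\|\rho\|+\cE$. Now we insert $au=\eta-u_2$ in the cubic term, which gives
\[
b\int\omega uu_1^2=\Big(a+\frac\beta2\Big)\Big(\int\omega\eta u_1^2+\frac13\int\omega'u_1^3\Big).
\]
The absolute value of the right-hand side is
\[
\lesssim\big(a\|\eta\|+\|z\|+R^{-1}(a+\beta)\|u_1\|\big)\|u_1^2\|\lesssim\cN+\cE\cN^{1/2}.
\]
Together with \eqref{flux1}, this proves the lemma.
\end{proof}

\begin{lemma}\label{coercive}
There are $c_*\in(0,1]$ and $\delta>0$ such that, for $|c|\le c_*$ and all $a\ge0$,
\[
\int\omega\cF\ge2\delta\cN-C\sigma^2\cM .
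\]
\end{lemma}

\begin{proof}
Both sides are continuous in $a$, so we may assume that $a>0$. We integrate \eqref{p2} against $\omega$ and bound the three corrections from above.

First, $\|wu_1\|^2\le\|w^2\|\|u_1^2\|\lesssim\|u_2\|\|u_1^2\|\lesssim\Theta^6\cM$ by \eqref{w} and \eqref{w1}. Moreover,
\[
|Au_1+Bu_3|\lesssim(|u|^3+|w|^3)\big(|u_3|+(a+|u|+|w|)|u_1|\big).
\]
Hence \eqref{p1} and \eqref{w1} give
\[
\int\omega(Au_2+Bu_4)\le-\int\omega'(Au_1+Bu_3)\le C\cE\big(\cN^{1/2}+\|w^3\|\big).
\]
Second, by \eqref{flux2},
\[
-\int\omega\rho z\le\frac\beta2\int\omega''\eta^2\le CR^{-2}\|\eta\|\|z\|\le C\cE\cN^{1/2}.
\]
Third,
\[
\beta\int\omega u^3u_2\le-\beta\int\omega'u^3u_1\le C\cE\cN^{1/2}.
\]
Finally, the identity $\int\omega u_1^4=-3\int\omega uu_1^2u_2-\int\omega'uu_1^3$ shows that $\|u_1^2\|\le3\|uu_2\|+C\cE$. This controls the only term of $\cN$ which is missing from \eqref{p2}. Therefore, for some $\delta_1>0$,
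\[
\int\omega\cQ\ge\delta_1\big(\cN+\|w^3\|^2\big)-C\cE\big(\cN^{1/2}+\|w^3\|+\cE\big).
\]
By Lemma \ref{flux} and Young's inequality, $\int\omega\cF\ge(\frac12\delta_1-C|c|)\cN-C\cE^2$. We conclude by taking $c_*$ small and applying \eqref{w3} with $\epsilon$ small.
\end{proof}

\subsection{Proof of Proposition \ref{mono}}\label{proofmono}
From here on, constants may depend on $E$. In particular $\|h\|_{L^1}\lesssim1$ and $\cM\lesssim R^{-1}$. The local conservation laws give
\[
\dot P=\int\omega\cF+\dot R\int\frac yR\,\omega\,(e-\theta m).
\]
By \eqref{relative}, we can write $e-\theta m=uf+\partial_x^2h$ with $\|f\|\lesssim\cN^{1/2}$. This implies \eqref{mono2}. Since $(y/R)^2\omega\lesssim R^{-1}$ and $|\partial_x^2(y\omega/R)|\lesssim R^{-3}$, it also implies that
\[
\Big|\int\frac yR\,\omega\,(e-\theta m)\Big|\lesssim R^{-1/2}\cN^{1/2}+R^{-3}.
\]
Thus \eqref{mono1} follows from Lemma \ref{coercive} and Young's inequality.

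If $R$ is constant, then $\dot\cM=-\int\omega'(j-vm)$. By \eqref{relative} and \eqref{w2},
\[
|\dot\cM|\lesssim R^{-1}\cM^{1/2}\cN^{1/2}+R^{-3}(\Theta^2+\beta)\cM\lesssim R^{-1}\cM^{1/2}\big(\cN^{1/2}+\cE\big),
\]
and \eqref{w3} gives \eqref{mono3}. \qed

\section{Proof of Theorem \ref{maintheo}}

We assume that $|c|\le c_*$ and $\sup_t\|u(t)\|_{H^2}\le E$. Let $K=K(E)\ge1$ be a large constant, to be chosen in the proof of Lemma \ref{gain}. For $0<\kappa\le1$, we set
\begin{equation}\label{param}
R_0=K\kappa^{-7/2},\qquad \lambda=\frac\kappa{R_0},\qquad \tau=\frac{R_0}\lambda,
\end{equation}
and we define
\[
G(x_0,t)=(G_1,G_2)(x_0,t)=\int\phi_{R_0}(x-x_0)\,\big(m,e\big)(x,t)\,dx\in[0,M]\times[0,H].
\]

\subsection{Separation of concentration points}
The key estimate is the following.

\begin{proposition}\label{separation}
Let $u$ be a solution in $H^2(\R)$, and assume that
\begin{equation}\label{conc}
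\int_{|x-x_1|\le1}u(x,t_1)^2dx>\kappa .
\end{equation}
Then $|G(x_2,t_2)-G(x_1,t_1)|\gtrsim\lambda\kappa$ for all $t_2\ge t_1+\tau$ and all $x_2\in\R$.
\end{proposition}

We first follow the solution along a ray issued from $(x_1,t_1)$.

\begin{lemma}\label{gain}
There is $\Lambda=\Lambda(E)\ge1$ with the following property. For $v\ge0$, put
\[
\gamma=\lambda+(v\lambda)^{1/2}\quad\text{if }v\le\Lambda/\kappa,\qquad \gamma=v\quad\text{if }v>\Lambda/\kappa .
\]
Let $u$ be a smooth solution satisfying \eqref{conc}, let $t_2\ge t_1+\tau$, and let $x_2=x_1-v(t_2-t_1)$. Then
\[
(G_2-\theta G_1)(x_2,t_2)-(G_2-\theta G_1)(x_1,t_1)\gtrsim\gamma\kappa .
\]
\end{lemma}

\begin{proof}
We apply Proposition \ref{mono} to the ray joining the two points, with a width satisfying $R(t_1)=R(t_2)=R_0$. The quantity to be estimated is then $P(t_2)-P(t_1)$. In this proof the implicit constants do not depend on $K$. Note that $\gamma\ge\lambda$ in both cases.

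\smallskip\noindent\textit{Step 1: comparison of the parameters.}
We claim that, when $R=R_0$,
\begin{equation}\label{g1}
\cM\ge\lambda/10\quad\Longrightarrow\quad\cN\gtrsim\gamma^2\cM .
\end{equation}
Jensen's inequality gives $\cN\ge\cM^3+v\cM^2$, which proves \eqref{g1} if $v\le\Lambda/\kappa$. On the other hand, $\int\omega e\lesssim R_0^{-1}\le10\cM/\kappa$. Hence, by \eqref{mono2},
\[
v\cM\le10\,\theta\cM\le C\kappa^{-1}\cM+C\cM^{1/2}\cN^{1/2}.
\]
We fix $\Lambda=\max(1,2C)$ and obtain \eqref{g1} for $v>\Lambda/\kappa$.

Let $\sigma_0$ be the value of $\sigma$ at $R=R_0$. We also claim that
\begin{equation}\label{g2}
\sigma_0\lesssim K^{-1/2}\gamma\kappa .
\end{equation}
Indeed, $R_0^{-2}\le K^{-1}\lambda\kappa$. If $v\le\Lambda/\kappa$, then
\[
R_0^{-1}(v^{1/2}+v^{3/4})=(1+v^{1/4})R_0^{-1/2}\kappa^{-3/2}\cdot(v\lambda)^{1/2}\kappa\lesssim K^{-1/2}\gamma\kappa .
\]
If $v>\Lambda/\kappa$, the same quantity is at most $2v/R_0\le2K^{-1}\gamma\kappa$.

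\smallskip\noindent\textit{Step 2: the gain near the concentration point.}
We keep $R=R_0$ at first. Since $\frac12\sech^21>\frac15$, assumption \eqref{conc} gives $\cM(t_1)\ge\lambda/5$. Let $t_*$ be the first time in $[t_1,t_1+\tau]$ at which $\cM=\lambda/10$, and let $t_*=t_1+\tau$ if there is no such time.

On $[t_1,t_*]$ we have $\sigma_0^2\cM\lesssim K^{-1}\cN$ by \eqref{g1} and \eqref{g2}. For $K$ large, \eqref{mono1} then gives $\dot P\ge\frac\delta2\cN$, while \eqref{mono3} and \eqref{g1} give $|\dot\cM|\lesssim(R_0\gamma)^{-1}\cN$. Consequently
\[
\dot P\gtrsim\gamma^2\lambda+R_0\gamma|\dot\cM|\qquad\text{on }[t_1,t_*].
\]
Either this interval has length $\tau$, or $\cM$ decreases by at least $\lambda/10$ on it. It follows that
\begin{equation}\label{g3}
P(t_*)-P(t_1)\gtrsim\min\big(\tau\gamma^2\lambda,\,R_0\gamma\lambda\big)=\gamma\kappa .
\end{equation}

\smallskip\noindent\textit{Step 3: the rest of the ray.}
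The interval $[t_*,t_2]$ may be arbitrarily long. To make the errors integrable, we let the weight widen and then shrink back, by setting
\[
R(t)^2=R_0^2+\sigma_0R_0\min(t-t_*,\,t_2-t).
\]
Then $\sigma\le\sigma_0R_0/R=2|\dot R|$. Since $\cM\lesssim R^{-1}$, estimate \eqref{mono1} yields
\[
P(t_2)-P(t_*)\ge-C\int_{t_*}^{t_2}\big(\sigma_0R_0R^{-2}+R^{-3}\big)|\dot R|\,dt\ge-C\sigma_0 .
\]
By \eqref{g2}, we can fix $K$ so large that this loss is less than half of the gain in \eqref{g3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separation}]
Condition \eqref{conc} is open, and $G$ depends continuously on $u(t)\in H^2(\R)$. By Theorem \ref{gwp}, after increasing $E$, we may assume that $u$ is smooth.

If $x_2\le x_1$, then Lemma \ref{gain} applies for some $v\ge0$, and gives
\[
|G(x_2,t_2)-G(x_1,t_1)|\gtrsim\frac{\gamma\kappa}{1+v}.
\]
We have $\gamma/(1+v)\gtrsim\lambda$. This is clear if $v\le1$ or $v>\Lambda/\kappa$. In the remaining range, $\gamma/v\ge(\lambda\kappa/\Lambda)^{1/2}\gtrsim\lambda$.

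If $x_2>x_1$, we use that $G_2(\cdot,t_2)$ is nondecreasing, because $e\ge0$. Lemma \ref{gain} with $v=0$ gives
\[
G_2(x_2,t_2)-G_2(x_1,t_1)\ge G_2(x_1,t_2)-G_2(x_1,t_1)\gtrsim\lambda\kappa .\qedhere
\]
\end{proof}

\subsection{Counting the concentration times}
Let $S_\kappa$ be the set of times $t_1\in\R$ such that \eqref{conc} holds for some $x_1$. Take any subset of $S_\kappa$ whose elements are at distance at least $\tau$ from one another, and choose a concentration point at each of these times. By Proposition \ref{separation}, the images of these points under $G$ are at mutual distance $\gtrsim\lambda\kappa\sim\kappa^{11/2}$. They lie in a rectangle of bounded size, so there are $O(\kappa^{-11})$ of them.

Choosing such a subset to be maximal, we see that $S_\kappa$ is covered by $O(\kappa^{-11})$ intervals of length $2\tau\sim\kappa^{-8}$. Hence
\begin{equation}\label{count}
S_\kappa\ \text{is bounded}\qquad\text{and}\qquad|S_\kappa|\lesssim\kappa^{-19}.
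\end{equation}

On an interval $I$ of length $2$, the Gagliardo--Nirenberg inequality gives $\|u\|_{L^\infty(I)}\lesssim\|u\|_{L^2(I)}^{3/4}\|u\|_{H^2(I)}^{1/4}$. Thus, for $0<\epsilon\le1$, the set $\{t:\|u(t)\|_{L^\infty}>\epsilon\}$ is contained in $S_\kappa$ for some $\kappa\sim\epsilon^{8/3}$. By \eqref{count} this set is bounded, which proves \eqref{decay}. Its measure is $O(\epsilon^{-152/3})$. Since $152/3<51$ and $\|u(t)\|_{L^\infty}\lesssim1$, this proves \eqref{spacetime}. \qed

\section{Proof of Theorem \ref{velocity}}

Let $\mu_t$ be the image of the measure $m(x,t)\,dx$ under the map $x\mapsto-x/t$. The computations below are made for smooth solutions. Their constants depend only on $E$ and $V$, so the resulting inequalities, once integrated in time, extend to solutions in $H^2(\R)$ by Theorem \ref{gwp} and lower semicontinuity.

\subsection{Localization}
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. We test $\partial_tm=\partial_xj$ against $\psi(\pm x/L)$ and use \eqref{j0}. For $L\ge1$ and $t\geq0$, this gives
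\[
\int_{x>2L}m(t)\le\int_{x>L}m(0)+\frac{Ct}{L^3},\qquad
\int_{x<-2L}m(t)\le\int_{x<-L}m(0)+\frac{Ct}L .
\]
Hence the family $\mu_t$ is tight as $t\to\infty$, and its weak limit points are measures of mass $M$ supported in $[0,\infty)$.

Next we apply \eqref{mono1} on $[0,T]$, with $v=0$, $x_0=T^{2/3}$ and the constant width $R=T^{1/2}$. By the conservation of $H$,
\[
\int\big(1-\phi_R(x-x_0)\big)e(T)\le\int\big(1-\phi_R(x-x_0)\big)e(0)+CT^{-3/2}.
\]
The right-hand side tends to zero by dominated convergence. Therefore
\begin{equation}\label{right}
\lim_{t\to\infty}\int_{x>t^{2/3}}e(x,t)\,dx=0 .
\end{equation}

\subsection{Limits along rays}
From now on $t\ge1$, $x_0=0$ and $R=t^{2/3}$. We indicate the dependence on $v$ by a subscript. Fix $V>0$. For $0\le v\le V$, estimate \eqref{mono1} gives $\dot P_v\ge\delta\cN_v-Ct^{-4/3}$. Since $P_v$ is bounded,
\begin{equation}\label{limitP}
p(v):=\lim_{t\to\infty}P_v(t)\ \text{exists},\qquad\text{and}\qquad\int_1^\infty\cN_v\,dt\lesssim1 .
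\end{equation}

We claim that $p(0)=H$. Put $g(t)=R\int\omega_R(x)e\,dx$. By \eqref{mono2} we have $g^2\lesssim R\cN_0+R^{-4}$. Hence $\int_1^\infty g^2\,dt/t<\infty$, and $g(t_n)\to0$ along some sequence $t_n\to\infty$. Since $1-\phi_R\lesssim R\omega_R$ on $(-\infty,R]$, we have $0\le H-P_0\lesssim g+\int_{x>R}e$. The claim follows from \eqref{right}.

We now prove \eqref{velocity2}, for which we may assume that $V\ge1$. For each $x\in[-Vt,0]$, the set of $v\in[0,V]$ with $|x+vt|\le R$ has measure at least $R/t$. On this set, $\omega_R(x+vt)\gtrsim R^{-1}$ and $|a(v)^2-a(-x/t)^2|\le R/t$. Therefore
\[
\frac1t\int_{-Vt}^0\big|u_4-a(-x/t)^2u\big|^2dx\lesssim\int_0^V\cN_v\,dv+t^{-5/3},
\]
and \eqref{velocity2} follows from \eqref{limitP}.

\subsection{Convergence of the mass and the energy}
Define
\[
M_v(t)=\int\phi_R(x+vt)\,m\,dx,\qquad F(t)=\int_0^V\theta'(v)M_v(t)\,dv .
\]
Differentiating $P_v$ with respect to $v$, we find that
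\[
P_0-P_V-F=t\int_0^V\!\!\int\omega_R(x+vt)\big(e-\theta(v)m\big)\,dx\,dv .
\]
Since $t\int_0^V\cM_v\,dv\le M$, estimate \eqref{mono2} and the Cauchy--Schwarz inequality give $|P_0-P_V-F|^2\lesssim t\int_0^V\cN_v\,dv+t^{-2}$. Thus, by \eqref{limitP},
\begin{equation}\label{F1}
\int_1^\infty|P_0-P_V-F|^2\,\frac{dt}t<\infty .
\end{equation}
Moreover, $\dot M_v=\int\omega(j-vm)+\dot R\int\frac yR\omega m$. Using \eqref{j0} and integrating first in $v$, we get $|\dot F|\lesssim1/t$. So $F$ is a Lipschitz function of $\log t$. Since $P_0-P_V$ converges, \eqref{F1} forces
\[
\lim_{t\to\infty}F(t)=H-p(V).
\]

On the other hand, replacing $\phi_R$ by the indicator function of $(-\infty,0)$ changes $F$ by $O(R/t)$. With $\xi_+=\max(\xi,0)$, this means that
\[
F(t)=\int\theta\big(\min(\xi_+,V)\big)\,d\mu_t(\xi)+O(t^{-1/3}).
\]
Consequently every weak limit point $\mu$ of $\mu_t$ satisfies
\begin{equation}\label{F2}
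H-p(V)=\int\theta\big(\min(\xi,V)\big)\,d\mu(\xi)=\int_0^V\theta'(v)\,\mu\big((v,\infty)\big)\,dv
\end{equation}
for all $V>0$. Since $\theta'>0$ and $\mu$ has mass $M$, this determines $\mu$. Therefore $\mu_t$ converges weakly to a measure $\mu_+$, which is the first limit in \eqref{velocity1}.

Finally, let $V>0$ be such that $\mu_+(\{V\})=0$. Then $M_V(t)\to\mu_+((V,\infty))$, and by \eqref{F2},
\[
\int\big(1-\phi_R(x+Vt)\big)e\,dx=H-P_V-\theta(V)M_V\longrightarrow\int_{[0,V]}\theta\,d\mu_+ .
\]
If $V'<V<V''$, the indicator function of $\{x>-Vt\}$ lies between $1-\phi_R(x+V't)$ and $1-\phi_R(x+V''t)$, up to errors which tend to zero uniformly in $x$. Since $e\ge0$, we obtain the second limit in \eqref{velocity1} by letting $V'$ and $V''$ tend to $V$ through points which are not atoms. For $V\le0$, we use only the upper bound and let $V''\downarrow0$, recalling that $\theta(0)=0$. \qed

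\end{document}
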